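\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\de}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\allowdisplaybreaks

\begin{document}

\title[Negligible rigid bodies]{A capacity characterization of negligible rigid bodies in a viscous incompressible fluid}
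\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many rigid bodies moving in a viscous incompressible fluid in dimension two or three. We prove that the bodies have no effect on the fluid in the limit if the sum of their capacities tends to zero. Their number, shapes and masses are otherwise arbitrary, and they may collide. We also prove that the condition is necessary when the enclosing balls have vanishing total volume. For $N$ balls of radius $r$ in space the criterion reads $Nr\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a diffusion feels a small obstacle is decided by the capacity of the obstacle. For the Laplace equation in perforated domains this is classical, see \cite{CM}. For viscous flows past obstacles at rest see \cite{Al,ILL,La} and \cite{GH}. In particular, $N$ periodically placed balls of radius $r$ in space are invisible if $Nr\to0$, and they produce a Brinkman friction if $Nr$ has a positive limit.

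We study the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu+\dive(u\otimes u)-\Delta u+\nabla p=0,\qquad \dive u=0
\end{equation}
in dimension $n\in\{2,3\}$, around rigid bodies that move with the fluid according to Newton's laws. The positions of the bodies are now unknowns. The energy does not prevent the bodies from forming dense clusters, nor from reaching speeds that blow up as they shrink. The \emph{vanishing body problem} asks when the fluid velocity nevertheless converges to a solution of \eqref{NS} without any bodies.

For one body this was proved under various conditions on the shape, the density or the data in \cite{DR,LT,HI1,HI2}, see also \cite{BN} and \cite{HS}. The closest earlier work is that of Feireisl, Roy and Zarnescu \cite{FRZ}, who treat several bodies and allow collisions. They assume that the diameters tend to zero and that the volumes are bounded below by a power of the diameters, and the number of bodies may grow logarithmically in the inverse diameter. Similarly, the total volume in \cite{BFRZ1} is exponentially small in the number of bodies. On the other hand, a Brinkman term does appear for critically many heavy particles, see \cite{BFRZ2}. To our knowledge the range in between has remained open. In space this is the range between $N\approx\log(1/r)$ and $N\approx1/r$.

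In this paper we determine the threshold. Bodies $S_1,\dots,S_N$ are negligible as soon as
\begin{equation}\label{criterion}
\cc:=\sum_{i=1}^N\capa(S_i)\longrightarrow0,
\end{equation}
where $\capa$ is the capacity of the Sobolev space $H^1(\R^n)$, see Theorem \ref{thm:main}. Nothing is assumed about the masses or the mutual distances, and the diameters only have to stay bounded. Thus long thin filaments and fine meshes are included, together with clouds of particles of different sizes.

The starting point is the method of Avelin and Saari \cite{AS} for the $p$-parabolic equation, which builds on \cite{Pi,AKP} and \cite{Pe}. They add up test functions that are small together with their time derivatives, and they solve an obstacle problem for the sum. To prove removability they truncate a test function softly, by composing it with a smooth function. This leaves an $L^1$ term in the time derivative, which is why their solutions have to be bounded. Our velocities are unbounded, and we let the obstacle problem itself do the truncation.

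In Section \ref{s.truncation} we construct this truncation. It has values in $[0,1]$, it is bounded in the spatial norm that we need, and it creates no $L^1$ term. The operator behind it is partial balayage, see \cite{Sa,GS}.

In Section \ref{s.shadows} we use it to cut off the set of those translates of a closed curve that meet a body.

In Section \ref{s.removability} we prove that \eqref{criterion} is sufficient. We write a test field as a superposition of closed curves, in the spirit of \cite{Sm}, and discard the curves that meet a body. This keeps the field divergence free, so no estimate of the pressure is needed.

Finally, in Section \ref{s.sharpness} we prove that \eqref{criterion} is also necessary for a conclusion that holds for all masses.

\section{Preliminaries}

\subsection{Function spaces}
Throughout, $n\in\{2,3\}$, $\Omega\subset\R^n$ is open and $0<T<\infty$. Functions in $H_0^1(\Omega)$ are extended by zero, and we use their quasicontinuous representatives. Spaces and integrals without a domain refer to $\R^n$. We put $\norm{f}_{H^1}^2=\norm f_2^2+\norm{\nabla f}_2^2$, so that $A=1-\Delta$ is an isometry from $H^1$ onto its dual $H^{-1}$. We also put
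\begin{equation}\label{half}
\norm f_{H^{1/2}}^2=\norm f_2^2+\int\frac{\norm{f(\cdot+y)-f}_2^2}{|y|^{n+1}}\de y\approx\int(1+|\xi|)|\hat f(\xi)|^2\de\xi .
\end{equation}
The divergence free fields in $C_0^\infty(\Omega;\R^n)$ form the space $C_{0,\sigma}^\infty(\Omega)$, and ${\rm d}R$ is the Haar probability measure on $SO(n)$.

The constants in $\lesssim$ and $\approx$ may depend on $n$, on $T$, on an upper bound $D$ for the diameters of the bodies, and on the loop or the test field under consideration. They do not depend on the bodies in any other way.

\subsection{The equation}
A \emph{body} is the closure of a bounded Lipschitz domain. No uniformity of the Lipschitz constants is required. Let $S_1,\dots,S_N\subset\overline\Omega$ be bodies with disjoint interiors and with positive bounded densities $\varrho_i$. Given isometries $\eta_i(t)$ of $\R^n$, we write
\[
S_i(t)=\eta_i(t)S_i,\qquad S(t)=\bigcup_iS_i(t),\qquad F(t)=\Omega\setminus S(t).
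\]
We set $\varrho(\cdot,t)=\varrho_i\circ\eta_i(t)^{-1}$ on $S_i(t)$ and $\varrho(\cdot,t)=1$ on $F(t)$.

\begin{definition}\label{def:weak}
A \emph{weak solution of the fluid--body system} with initial velocity $u_0\in L^2(\Omega)$ consists of a divergence free $u\in L^2(0,T;H_0^1(\Omega))$ and isometries $\eta_i(t)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The maps $\eta_i$ are absolutely continuous on $[0,T]$ and $\eta_i(0)$ is the identity. The bodies $S_i(t)$ lie in $\overline\Omega$ and have disjoint interiors.
\item For a.e.\ $t$ we have $u(\eta_i(t)x,t)=\dot\eta_i(t)x$ for a.e.\ $x\in S_i$.
\item The identity
\begin{equation}\label{weak}
\int_0^T\!\!\int\big(\varrho u\cdot\partial_t\varphi+(\varrho u\otimes u-\nabla u):\nabla\varphi\big)\de x\de t=-\int(\varrho\varphi)(\cdot,0)\cdot u_0\de x
\end{equation}
holds for all divergence free $\varphi\in C_0^\infty(\Omega\times[0,T))$ whose symmetric gradient vanishes near $\{(x,t):x\in S(t)\}$.
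\item For a.e.\ $t$,
\begin{equation}\label{energy}
\frac12\int(\varrho|u|^2)(\cdot,t)\de x+\int_0^t\norm{\nabla u}_2^2\de s\le E:=\frac12\int\varrho(\cdot,0)|u_0|^2\de x .
\end{equation}
\end{enumerate}
\end{definition}

For smooth bodies in a smooth bounded domain such solutions exist for all times, see \cite{SST} for $n=2$ and \cite{Fe} for $n=3$.

By a \emph{weak solution of \eqref{NS}} with datum $u_0$ we mean a divergence free $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1(\Omega))$ that satisfies \eqref{weak} with $\varrho\equiv1$ for all test fields $\theta(t)\varphi(x)$, where $\theta\in C_0^\infty([0,T))$ and $\varphi\in C_{0,\sigma}^\infty(\Omega)$. It is a \emph{Leray--Hopf solution} if it also satisfies \eqref{energy} with $\varrho\equiv1$.

\subsection{Obstacle problem}
Let $\M$ be the set of nonnegative functions in $L^1\cap L^\infty$. The next statement is the theorem of Brezis and Strauss for the operator $A$ and the Heaviside graph. The inequality $w\geq0$ follows from the maximum principle.

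\begin{theorem}[\cite{BS}]\label{thm:BS}
For every $m\in\M$ there is a unique pair $w,h\in L^1$ such that
\[
Aw+h=m,\qquad w\geq0,\qquad 0\le h\le1,\qquad h=1\ \text{a.e.\ in }\{w>0\}.
\]
Writing $h=\B m$, we have
\begin{equation}\label{L1}
\norm{(\B m'-\B m)_+}_1\le\norm{(m'-m)_+}_1\qquad\text{for }m,m'\in\M .
\end{equation}
\end{theorem}

Since $Aw\in L^1\cap L^\infty$, we have $w\in W^{2,p}$ for $1<p<\infty$. Hence $w$ is of class $C^1$ and tends to zero at infinity, and $\Delta w$ is bounded. Moreover $Aw=0$ a.e.\ in $\{w=0\}$, so that
\begin{equation}\label{sat}
h=m\ \text{ a.e.\ in }\{w=0\},\qquad h=1\ \text{ a.e.\ in }\{m\geq1\}.
\end{equation}
Harnack's inequality and the interior gradient estimate for Poisson's equation give $|\nabla w(x)|\lesssim w(x)/r+r\norm{\Delta w}_\infty$ for all $r>0$. Therefore
\begin{equation}\label{grad}
|\nabla w|^2\lesssim\norm{\Delta w}_\infty\,w .
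\end{equation}
For two such pairs we have $(h-h')(w-w')\geq0$. Expanding the square of the norm of $m-m'=(h-h')+A(w-w')$, we get
\begin{equation}\label{Hm1}
\norm{h-h'}_{H^{-1}}^2+\norm{w-w'}_{H^1}^2\le\norm{m-m'}_{H^{-1}}^2 .
\end{equation}

\subsection{Capacity}
The capacity of a compact set $S$ is
\[
\capa(S)=\inf\{\norm{\phi}_{H^1}^2:\phi\in C_0^\infty,\ \phi\geq1\text{ on }S\}.
\]
It is invariant under isometries and $|S|\le\capa(S)$. A ball of radius $r\le1/2$ has capacity comparable to $r$ if $n=3$ and to $1/|\log r|$ if $n=2$.

We recall some classical facts, see \cite{AH}. Let $G$ be the fundamental solution of $A$. It is positive and has integral one. On bounded sets it is comparable to $1/|x|$ if $n=3$ and to $\log(2+1/|x|)$ if $n=2$. A body $S$ carries an \emph{equilibrium measure} $\mu$ with
\[
\mu(S)=\norm\mu_{H^{-1}}^2=\capa(S).
\]
Its potential $V=G*\mu$ is continuous and equals one on $S$, because $S$ is Lipschitz. For $v\in C_0^\infty$ we test $AV=\mu$ with $v^2/V$ and use $\nabla V\cdot\nabla(v^2/V)\le|\nabla v|^2$. By density this gives
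\begin{equation}\label{trace}
\int v^2\de\mu\le\norm v_{H^1}^2\qquad\text{for all }v\in H^1 .
\end{equation}

Let $\mu_i$ be the equilibrium measure of $S_i$. Quasi every point is a Lebesgue point of a function in $H^1$, and a body has positive density at each of its points. Hence the identity in Definition \ref{def:weak}(ii) holds $\mu_i$-a.e. By \eqref{trace},
\begin{equation}\label{speed}
\int|\dot\eta_i(t)x|^2\de\mu_i(x)\le\norm{u(t)}_{H^1}^2\qquad\text{for a.e.\ }t .
\end{equation}
This is all that we know about the speeds.

\subsection{Loops}
A \emph{loop} is a closed polygonal curve $\gamma$ of positive length. We denote its arclength measure by $\ell_\gamma$, and we let $\tau_\gamma$ be $\ell_\gamma$ multiplied by the unit tangent. The field $\tau_\gamma*f$ is divergence free for every $f\in L^2$.

The Fourier transform of arclength on a segment with direction $e$ is bounded by a multiple of $\min\{1,|\xi\cdot e|^{-1}\}$. We square this and average over rotations, as in the velocity averaging lemma of \cite{GLPS}. The result is
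\begin{equation}\label{decay}
\int_{SO(n)}\big(|\hat\ell_{R\gamma}(\xi)|^2+|\hat\tau_{R\gamma}(\xi)|^2\big)\de R\lesssim\frac1{1+|\xi|}.
\end{equation}

\begin{definition}
The class $\Lo(\Omega)\subset C_{0,\sigma}^\infty(\Omega)$ consists of the fields
\begin{equation}\label{loopfield}
\varphi=\int_{SO(n)}b(R)\,\tau_{R\gamma}*a\de R ,
\end{equation}
where $\gamma$ is a loop, $a\in C_0^\infty$, $b\in C(SO(n))$, and $\spt a+R\gamma\subset\Omega$ for all $R\in\spt b$.
\end{definition}

\begin{lemma}\label{lem:dense}
A distribution $f$ on $\Omega$ that annihilates $\Lo(\Omega)$ annihilates $C_{0,\sigma}^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Letting $b$ concentrate at the identity, we see that $f$ annihilates $\tau_\gamma*a$ whenever $\spt a+\gamma\subset\Omega$. Let $a$ be an even mollifier supported in $B(0,\delta)$. Then $f*a$ has zero circulation along all loops in $\{x:\dist(x,\R^n\setminus\Omega)>\delta\}$, so it is a gradient in this set. It therefore annihilates the divergence free test fields supported there. Now let $\delta\to0$.
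\end{proof}

\begin{lemma}\label{lem:friedrichs}
For every ball $B$ and every $\delta>0$ there are $\varphi_1,\dots,\varphi_k\in\Lo(\Omega)$ such that all divergence free $v\in H_0^1(\Omega)$ satisfy
\[
\norm v_{L^2(B)}^2\le\delta\norm v_{H^1}^2+k\sum_{l=1}^k\Big|\int v\cdot\varphi_l\de x\Big|^2 .
\]
\end{lemma}

\begin{proof}
Let $(\varphi_l)$ be dense in $\Lo(\Omega)$ for the $L^2$ norm. Suppose that for each $k$ the inequality fails for some $v_k$ with $\norm{v_k}_{L^2(B)}=1$. A subsequence converges weakly in $H_0^1(\Omega)$ to a divergence free $v$, and $v\neq0$ by Rellich's theorem. The limit annihilates $\Lo(\Omega)$, so it is curl free in $\Omega$ by Lemma \ref{lem:dense}. Since $\nabla v=0$ a.e.\ outside $\Omega$, the field $v\in H^1$ has zero divergence and zero curl in $\R^n$. Thus $v=0$, a contradiction.
\end{proof}

\section{Truncation}\label{s.truncation}

The function $\B m$ is obtained from $m$ by spreading out the mass that exceeds the level one. We first show that its time derivative is controlled by the kinetic energy of $m$, however large $m$ may be. For bounded densities a related comparison is due to Loeper \cite{Lo}. The first lemma is a version of the quadrature inequality for subharmonic functions, see \cite{Sa}.

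\begin{lemma}\label{lem:quadrature}
Let $m\in\M$, let $w$ be as in Theorem \ref{thm:BS}, and put $O=\{w>0\}$. If $\phi\in H^1$ and $A\phi=0$ in $O$, then
\[
\int m|\nabla\phi|^2\de x\le\int|\nabla\phi|^2\de x .
\]
\end{lemma}

\begin{proof}
By \eqref{sat} we have $m\le1$ a.e.\ outside $O$, so it is enough to compare the integrals over $O$. The function $s=|\nabla\phi|^2$ is integrable. In $O$ it is smooth, and $\Delta s=2|\nabla^2\phi|^2+2s\geq s$.

Let $f_\delta$ be the $C^{1,1}$ function with $f_\delta(0)=f_\delta'(0)=0$ and $f_\delta''=\delta^{-1}1_{(\delta,2\delta)}$. Then $f_\delta(w)$ is nonnegative and compactly supported in $O$, where $\Delta w=w+1-m$. Hence
\[
0\le\int f_\delta(w)(\Delta s-s)\de x=\int_Os\Big(f_\delta'(w)(w+1-m)-f_\delta(w)+f_\delta''(w)|\nabla w|^2\Big)\de x .
\]
By \eqref{grad} the term $f_\delta''(w)|\nabla w|^2$ is bounded uniformly in $\delta$, and it tends to zero pointwise as $\delta\to0$. Dominated convergence gives $\int_Os(1-m)\de x\geq0$.
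\end{proof}

\begin{definition}
A uniformly bounded family $m(t)\in\M$, $0\le t\le T$, has \emph{speed} $g\in L^2(\R^n\times(0,T))$ if there is a vector field $J$ with $|J|\le g\sqrt m$ such that
\[
\int(m(t)-m(s))\psi\de x=\int_s^t\!\!\int J\cdot\nabla\psi\de x\de t'
\]
for all $\psi\in C_0^\infty$ and all $0\le s<t\le T$.
\end{definition}

\begin{lemma}\label{lem:time}
If $m$ has speed $g$, then for $s<t$
\[
\norm{\B m(t)-\B m(s)}_{H^{-1}}\le\int_s^t\norm{g(t')}_2\de t' .
\]
\end{lemma}

\begin{proof}
Since $m$ is bounded, $J$ is square integrable and $m$ is absolutely continuous with values in $H^{-1}$. Let $(w(t),h(t))$ be the pair belonging to $m(t)$. By \eqref{Hm1}, $h$ is absolutely continuous in $H^{-1}$ and $w$ is absolutely continuous in $H^1$. Fix $t\in(0,T)$ at which both are differentiable and $\dot m=-\dive J(t)$. Almost every $t$ has this property.

Let $\psi\geq0$ be a test function supported in $O=\{w(t)>0\}$. The function $t'\mapsto\int h(t')\psi\de x$ is largest at $t$, because $h\le1$ and $h(t)=1$ in $O$. Hence $\dot h=0$ in $O$, and Lemma \ref{lem:quadrature} applies to $\phi=A^{-1}\dot h$. Passing to the limit in difference quotients, we also get $\langle\dot h,\dot w\rangle\geq0$. Since $\dot h=\dot m-A\dot w$, it follows that
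\[
\norm{\dot h}_{H^{-1}}^2=\langle\dot m,\phi\rangle-\langle\dot h,\dot w\rangle\le\int J\cdot\nabla\phi\de x\le\norm g_2\norm{\sqrt m\,\nabla\phi}_2\le\norm g_2\norm{\dot h}_{H^{-1}} .
\]
Integration in time completes the proof.
\end{proof}

In general $\B m$ jumps across the free boundary, and then it is not in $H^{1/2}$. We soften it by averaging over the size of the datum.

\begin{theorem}\label{thm:truncation}
For $m\in\M$ let
\[
\T m=\int_0^1\B(e^\sigma m)\de\sigma .
\]
Then the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $0\le\T m\le1$, and $\T m=1$ a.e.\ in $\{m\geq1\}$.
\item $\norm{\T m'-\T m}_2\le7\norm{\sqrt{m'}-\sqrt m}_2$ and $\norm{\T m}_{H^{1/2}}\le7\norm{\sqrt m}_{H^{1/2}}$.
\item If $m$ has speed $g$, then $\norm{\T m(t)-\T m(s)}_{H^{-1}}\le2\int_s^t\norm{g(t')}_2\de t'$ for $s<t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{L1} the integrand is continuous in $\sigma$ with values in $L^1$. Part (1) follows from \eqref{sat}. Part (3) follows from Lemma \ref{lem:time}, since $e^\sigma m$ has speed $e^{\sigma/2}g$.

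To prove (2), let $0<s<1$. Because $\B$ takes values in $[0,1]$,
\[
\T(e^sm)-\T m=\int_1^{1+s}\B(e^\sigma m)\de\sigma-\int_0^s\B(e^\sigma m)\de\sigma\le s .
\]
Together with \eqref{L1} this gives
\[
\norm{(\T m'-\T m-s)_+}_1\le\norm{(\T m'-\T(e^sm))_+}_1\le e\norm{(m'-e^sm)_+}_1 .
\]
We integrate in $s$ and obtain
\[
\int(\T m'-\T m)_+^2\de x\le2e\int\int_0^1(m'-e^sm)_+\de s\de x .
\]
The inner integral vanishes where $m'\le m$. Where $m<m'\le4m$ it is at most
\[
(m'-m)\log\frac{m'}m\le\frac{(m'-m)^2}m\le9\big(\sqrt{m'}-\sqrt m\big)^2 .
\]
Where $m'>4m$ it is at most $m'\le4(\sqrt{m'}-\sqrt m)^2$. We add the same estimate with $m$ and $m'$ interchanged. Since $18e<49$, the first inequality in (2) follows. The second one follows from the first and \eqref{half}, because $\T0=0$ and $\T$ commutes with translations.
\end{proof}

\section{Shadows}\label{s.shadows}

Fix a loop $\gamma$. The \emph{shadow} of a set $S$ is the set of all $y$ for which $y+\gamma$ meets $S$. In this section we construct a cutoff function for the shadow of all the bodies.

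We begin with one body $S$ of diameter at most $D$. Let $\mu$ be its equilibrium measure and let $\kappa=\capa(S)$. For $k\geq0$ and $x\in S$ put
\[
d_k(x)=2^{k(n-2)}\int e^{-2^k|x-x'|}\de\mu(x'),\qquad\Phi_k(x)=\sum_{j=0}^kd_j(x).
\]
Such a splitting of a potential into scales goes back to \cite{HW}. For $|z|\le D$ the sum $\sum_k2^{k(n-2)}e^{-2^k|z|}$ is comparable to $G(z)$. Hence on $S$ we have
\begin{equation}\label{Phi}
\lim_{k\to\infty}\Phi_k\approx1,\qquad\Phi_k\lesssim\min\{1,2^k\kappa\},\qquad d_0\approx d_1\approx d_2\approx\kappa .
\end{equation}
It is also clear from the definition that
\begin{equation}\label{harnack}
d_{k+1}\le2d_k,\qquad\Phi_k(x)\geq e^{-2^k|x-x_0|}\Phi_k(x_0).
\end{equation}
We define
\begin{equation}\label{mk}
m_k(y)=2^{k(n-1)}\iint e^{-2^k|y+z-x|}\,\Phi_k(x)^2\de\mu(x)\de\ell_\gamma(z),\qquad M_k=\sum_{j=0}^km_j .
\end{equation}
These functions are positive, they belong to $\M$, and
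\begin{equation}\label{loglip}
|\nabla m_k|\le2^km_k,\qquad|\nabla M_k|\le2^kM_k .
\end{equation}
Each point $x$ of the body carries radial bumps whose weights do not change under a rigid motion. For this reason only the velocities of points of the body will matter, even if a thin body spins very fast.

\begin{lemma}\label{lem:lower}
For all $k\geq0$, $y\in\R^n$, $z_0\in\gamma$ and $x_0\in S$,
\[
M_k(y)\gtrsim e^{-2^k|y+z_0-x_0|}\,\Phi_k(x_0)^3 .
\]
\end{lemma}

\begin{proof}
Let $\delta=|y+z_0-x_0|$ and $j\le k$. In the formula for $m_j$ we keep only $z\in B(z_0,2^{-j})$. This part of $\gamma$ has length $\gtrsim2^{-j}$, and on it $|y+z-x|\le\delta+2^{-j}+|x-x_0|$. By \eqref{harnack},
\[
m_j(y)\gtrsim e^{-2^k\delta}\,\Phi_j(x_0)^2\,2^{j(n-2)}\int e^{-3\cdot2^j|x-x_0|}\de\mu(x)\gtrsim e^{-2^k\delta}\,\Phi_j(x_0)^2d_{j+2}(x_0).
\]
Since $\Phi_{j+2}\le7\Phi_j$, we have $\Phi_j^2d_{j+2}\gtrsim\Phi_{j+2}^3-\Phi_{j+1}^3$. By \eqref{Phi} we also have $\Phi_0^2d_2\gtrsim\Phi_1^3$. Hence $\sum_{j\le k}\Phi_j^2d_{j+2}\gtrsim\Phi_{k+2}^3\geq\Phi_k^3$.
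\end{proof}

We write $M_k^R$ for the function $M_k$ formed with the loop $R\gamma$. The constant in Lemma \ref{lem:lower} is the same for all $R\in SO(n)$.

\begin{lemma}\label{lem:upper}
For every $K\geq0$,
\[
\int_{SO(n)}\big\lVert\sqrt{M_K^R}\big\rVert_{H^{1/2}}^2\de R\lesssim\kappa .
\]
\end{lemma}

\begin{proof}
Fix $R$ and omit it from the notation. With $M_{-1}=0$ we write $\sqrt{M_K}=\sum_{k\le K}e_k$, where
\[
e_k=\sqrt{M_k}-\sqrt{M_{k-1}}=\frac{m_k}{\sqrt{M_k}+\sqrt{M_{k-1}}} .
\]
By \eqref{loglip} we have $|\nabla e_k|\le2^{k+1}e_k$. Since $\sum_{k\geq0}(2^k+2^{-k}|\xi|^2)^{-1}\lesssim(1+|\xi|)^{-1}$, the Cauchy--Schwarz inequality on the Fourier side gives
\begin{equation}\label{besov}
\norm{\sqrt{M_K}}_{H^{1/2}}^2\lesssim\sum_k\big(2^k\norm{e_k}_2^2+2^{-k}\norm{\nabla e_k}_2^2\big)\lesssim\sum_k2^k\norm{e_k}_2^2 .
\end{equation}

Next we use $e_k\le m_k/\sqrt{M_k}$ and apply Lemma \ref{lem:lower} under the integral sign in \eqref{mk}. The remaining power $\Phi_k^{1/2}$ is bounded, so
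\[
e_k(y)\lesssim2^{k(n-1)}\iint e^{-2^{k-1}|y+z-x|}\de\mu(x)\de\ell_{R\gamma}(z).
\]
The Fourier transform of $e^{-|z|/2}$ is $\lesssim(1+|\xi|)^{-1}$. By Plancherel's theorem,
\[
\norm{e_k}_2^2\lesssim4^{-k}\int\frac{|\hat\mu(\xi)|^2|\hat\ell_{R\gamma}(\xi)|^2}{(1+2^{-k}|\xi|)^2}\de\xi .
\]
Finally, $\sum_{k\geq0}2^{-k}(1+2^{-k}|\xi|)^{-2}\lesssim(1+|\xi|)^{-1}$. We integrate \eqref{besov} over $R$ and use \eqref{decay}. The result is bounded by a multiple of
\[
\int\frac{|\hat\mu(\xi)|^2}{(1+|\xi|)^2}\de\xi\approx\norm\mu_{H^{-1}}^2=\kappa .\qedhere
\]
\end{proof}

We now add these functions over the bodies and truncate the sum.

\begin{proposition}\label{prop:cutoff}
Consider a weak solution of the fluid--body system whose bodies have diameters at most $D$ and total capacity $\cc$. There are a number $d>0$ and functions $h_R(t)\in L^2$, defined for $R\in SO(n)$ and $t\in[0,T]$ and continuous in $R$, such that:
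\begin{enumerate}[label=(\arabic*)]
\item $h_R(t)=1$ a.e.\ in $\{y:\dist(y+R\gamma,S(t))<d\}$;
\item $\int_{SO(n)}\norm{h_R(t)}_{H^{1/2}}^2\de R\lesssim\cc$ for every $t$;
\item $\norm{h_R(t)-h_R(s)}_{H^{-1}}\lesssim\cc^{1/2}\int_s^t\norm{u(t')}_{H^1}\de t'$ for every $R$ and $s<t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu_i$ and $\Phi_{i,k}$ belong to $S_i$. The functions $\Phi_{i,k}$ are continuous and increase with $k$. By \eqref{Phi} and compactness there is $K$ such that $\Phi_{i,K}\gtrsim1$ on $S_i$ for all $i$. The number $K$ depends on the bodies, but none of the implicit constants depends on $K$.

For a family $f=(f_i(x,t))$ we write
\[
[f](y,t)=\Lambda\sum_{i=1}^N\sum_{k=0}^K2^{k(n-1)}\iint e^{-2^k|y+z-\eta_i(t)x|}\,\Phi_{i,k}(x)^2f_i(x,t)\de\mu_i(x)\de\ell_{R\gamma}(z),
\]
and we put $m_R=[1]$. The equilibrium measure and the weights of $S_i(t)$ are the images of those of $S_i$. Thus $m_R(t)=\Lambda\sum_iM_{i,K}^R(t)$, where $M_{i,K}^R(t)$ is the function $M_K^R$ of the body $S_i(t)$. By Lemma \ref{lem:lower} we can choose $\Lambda\approx1$ so that $m_R(y,t)\geq2$ whenever $y+R\gamma$ meets $S(t)$. We define
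\[
h_R(t)=\T m_R(t).
\]
The map $R\mapsto m_R(t)$ is continuous in $L^1$. Hence $R\mapsto h_R(t)$ is continuous in $L^2$, by Theorem \ref{thm:truncation}(2).

Let $d=2^{-K}\log2$. By \eqref{loglip} we have $m_R(t)\geq1$ in the set in (1), and (1) follows from Theorem \ref{thm:truncation}(1).

The triangle inequality in $\ell^2$ gives $|\sqrt{\sum a_i}-\sqrt{\sum b_i}|^2\le\sum|\sqrt{a_i}-\sqrt{b_i}|^2$ for $a_i,b_i\geq0$. By \eqref{half} it follows that
\[
\norm{\sqrt{m_R(t)}}_{H^{1/2}}^2\le\Lambda\sum_i\big\lVert\sqrt{M_{i,K}^R(t)}\big\rVert_{H^{1/2}}^2 .
\]
Now (2) is a consequence of Theorem \ref{thm:truncation}(2) and Lemma \ref{lem:upper}.

It remains to prove (3). The function $m_R$ is a superposition of fixed bumps with centres $\eta_i(t)x-z$. It therefore solves $\partial_tm_R+\dive J=0$ with $J=[v]$, where $v_i(x,t)=\dot\eta_i(t)x$. By the Cauchy--Schwarz inequality $|J|\le g\sqrt{m_R}$, where $g^2=[\,|v|^2]$. From \eqref{Phi} we get $\sum_k2^{-k}\Phi_{i,k}^2\lesssim\capa(S_i)$. Together with \eqref{speed} this yields
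\[
\norm{g(t)}_2^2\approx\sum_i\int\sum_{k=0}^K2^{-k}\Phi_{i,k}^2\,|v_i|^2\de\mu_i\lesssim\sum_i\capa(S_i)\,\norm{u(t)}_{H^1}^2 .
\]
Thus $m_R$ has speed $g$, and (3) follows from Theorem \ref{thm:truncation}(3).
\end{proof}

\section{Removability}\label{s.removability}

Averaging over the rotations of the loop gains half a derivative. This turns the cutoff functions of Proposition \ref{prop:cutoff} into test fields in $H^1$.

\begin{lemma}\label{lem:test}
Consider a weak solution as in Proposition \ref{prop:cutoff}, and let $\varphi\in\Lo(\Omega)$. There are divergence free fields $\tilde\varphi(t)\in H^1$, supported in $F(t)$, such that
\begin{equation}\label{small}
\sup_t\norm{\tilde\varphi(t)-\varphi}_{H^1}\lesssim\cc^{1/2},\qquad\norm{\partial_t\tilde\varphi(t)}_{H^{-1}}\lesssim\cc^{1/2}\norm{u(t)}_{H^1} .
\end{equation}
Moreover, for a.e.\ $t$,
\begin{equation}\label{tested}
\int u(t)\cdot\tilde\varphi(t)\de x=\int u_0\cdot\tilde\varphi(0)\de x+\int_0^t\Big(\langle\partial_t\tilde\varphi,u\rangle+\int(u\otimes u-\nabla u):\nabla\tilde\varphi\de x\Big)\de s .
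\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be given by \eqref{loopfield}, and let $h_R$ be the functions of Proposition \ref{prop:cutoff} for the same loop. Put
\[
\tilde\varphi(t)=\int_{SO(n)}b(R)\,\tau_{R\gamma}*\big(a(1-h_R(t))\big)\de R .
\]
This field is divergence free, and it is supported in a compact subset of $\Omega$ that does not depend on $t$. If $\dist(x,S(t))<d$ and $z\in R\gamma$, then $x-z$ lies in the set in Proposition \ref{prop:cutoff}(1). Hence $\tilde\varphi(t)$ vanishes within distance $d$ of $S(t)$.

Let $\zeta=\varphi-\tilde\varphi(t)$. The Cauchy--Schwarz inequality in $R$ and \eqref{decay} give
\[
|\hat\zeta(\xi)|^2\lesssim\frac1{1+|\xi|}\int_{SO(n)}|\widehat{ah_R(t)}(\xi)|^2\de R .
\]
Multiplication by $a$ is bounded on $H^{1/2}$. Therefore
\[
\norm\zeta_{H^1}^2\lesssim\int_{SO(n)}\norm{h_R(t)}_{H^{1/2}}^2\de R\lesssim\cc .
\]
Multiplication by $a$ and convolution with $\tau_{R\gamma}$ are bounded on $H^{-1}$. Thus $\tilde\varphi$ satisfies the estimate in Proposition \ref{prop:cutoff}(3), and \eqref{small} is proved. In particular $\tilde\varphi$ is continuous with values in $L^2$.

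To prove \eqref{tested}, extend $\tilde\varphi$ constantly in time outside $[0,T]$ and mollify it in space and time. The bodies move continuously, so for a small parameter the mollified field vanishes near $\{(x,t):x\in S(t)\}$. Its product with $\theta\in C_0^\infty([0,T))$ is admissible in \eqref{weak}, and $\varrho=1$ on the support.

The mollifications converge in $C([0,T];L^2)$ and weakly$^*$ in $L^\infty(0,T;H^1)$, and their time derivatives converge in $L^2(0,T;H^{-1})$. Since $H^1\subset L^4$, we have $u\otimes u\in L^1(0,T;L^2)$. We may therefore pass to the limit. As $\theta$ is arbitrary, \eqref{tested} follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\in\{2,3\}$ and let $\Omega\subset\R^n$ be open. For $j=1,2,\dots$ let $u_j$ be a weak solution of the fluid--body system with bodies $S_{j,1},\dots,S_{j,N_j}$ of diameters at most $D$, arbitrary densities, initial velocity $u_{0,j}$ and initial energy $E_j$. Assume that $\sup_jE_j<\infty$ and
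\[
\cc_j=\sum_{i=1}^{N_j}\capa(S_{j,i})\to0 .
\]
Then, along a subsequence, $1_{F_j(0)}u_{0,j}$ converges weakly in $L^2$ to some $u_0$, and
\[
u_j\to u\quad\text{weakly in }L^2(0,T;H_0^1(\Omega))\text{ and strongly in }L^2(0,T;L^2_{\rm loc}(\R^n)),
\]
where $u$ is a weak solution of \eqref{NS} in $\Omega$ with datum $u_0$. If in addition $E_j\to\frac12\norm{u_0}_2^2$, then $u$ is a Leray--Hopf solution.
\end{theorem}

\begin{proof}
The bodies have total volume at most $\cc_j$. By H\"older's and Sobolev's inequalities,
\[
\int_{\Omega\setminus F_j(t)}|u_j|^2\de x\le\cc_j^{1/2}\norm{u_j(t)}_4^2\lesssim\cc_j^{1/2}\norm{u_j(t)}_{H^1}^2 .
\]
For large $j$ this term can be absorbed, and \eqref{energy} shows that $u_j$ is bounded in $L^2(0,T;H_0^1(\Omega))$. We pass to a subsequence along which $u_j\to u$ and $1_{F_j(0)}u_{0,j}\to u_0$ weakly.

Let $\varphi\in\Lo(\Omega)$, and let $\tilde\varphi_j$ be given by Lemma \ref{lem:test}. Denote by $y_j(t)$ the right-hand side of \eqref{tested}. By \eqref{small} and $H^1\subset L^4$ we have $y_j(0)\to\int u_0\cdot\varphi\de x$, and also
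\begin{align}
\Big\lVert y_j-\int u_j\cdot\varphi\de x\Big\rVert_{L^2(0,T)}&\to0,\label{err1}\\
\Big\lVert y_j'-\int(u_j\otimes u_j-\nabla u_j):\nabla\varphi\de x\Big\rVert_{L^1(0,T)}&\lesssim\cc_j^{1/2}\Big(1+\int_0^T\norm{u_j}_{H^1}^2\de t\Big)\to0 .\label{err2}
\end{align}
In particular $y_j$ is bounded in $W^{1,1}(0,T)$, and hence precompact in $L^2(0,T)$. By \eqref{err1} and the weak convergence, $\int(u_j-u)\cdot\varphi\de x\to0$ in $L^2(0,T)$.

We now apply Lemma \ref{lem:friedrichs} to $u_j(t)-u(t)$ and integrate in time. Letting first $j\to\infty$ and then $\delta\to0$, we find that $u_j\to u$ in $L^2(B\times(0,T))$ for every ball $B$.

Let $\theta\in C_0^\infty([0,T))$. We have $\int_0^T(\theta'y_j+\theta y_j')\de t=-\theta(0)y_j(0)$. By \eqref{err1}, \eqref{err2} and the strong convergence, the limit of this identity is \eqref{weak} with $\varrho\equiv1$ and the test field $\theta\varphi$. For fixed $\theta$ the difference of its two sides is a distribution in $\varphi$. By Lemma \ref{lem:dense} the identity holds for all $\varphi\in C_{0,\sigma}^\infty(\Omega)$.

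Finally, along a further subsequence $u_j(t)\to u(t)$ in $L^2_{\rm loc}$ for a.e.\ $t$. The volume of the bodies tends to zero, so the same holds for $1_{F_j(t)}u_j(t)$. Hence \eqref{energy} gives
\begin{equation}\label{limitenergy}
\frac12\norm{u(t)}_2^2+\limsup_{j\to\infty}\int_0^t\norm{\nabla u_j}_2^2\de s\le\limsup_{j\to\infty}E_j\qquad\text{for a.e.\ }t .
\end{equation}
This shows that $u\in L^\infty(0,T;L^2)$. By weak lower semicontinuity it also proves the last assertion.
\end{proof}

\begin{remark}
We used \eqref{weak} only for test fields that vanish near the bodies. Except in the last assertion, we used \eqref{energy} only as a uniform bound. The convergence therefore persists if arbitrary forces and torques act on the bodies, as long as the kinetic energy of the fluid and the total dissipation stay bounded.
\end{remark}

\section{Sharpness}\label{s.sharpness}

In this section $\Omega$ is a smooth bounded domain, and we show that \eqref{criterion} cannot be weakened. We are given the shapes $S_{j,i}$ and may choose their positions. In order to have room for them we assume that
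\begin{equation}\label{room}
\sum_{i=1}^{N_j}(\diam S_{j,i})^n\to0 .
\end{equation}

We need the following classical facts, see \cite[Chapter III]{Te}. For $u_0\in C_{0,\sigma}^\infty(\Omega)$ there is a solution $U$ of \eqref{NS} on some interval $[0,T_0]$ that is continuous on $\overline\Omega\times[0,T_0]$ and satisfies the energy equality. Every Leray--Hopf solution with datum $u_0$ agrees with $U$ on this interval.

\begin{proposition}\label{prop:sharp}
Assume \eqref{room} and $\inf_j\cc_j>0$. There is $u_0\in C_{0,\sigma}^\infty(\Omega)$ with the following property. For large $j$ one can choose translates of the bodies, constant densities, and divergence free initial velocities $u_{0,j}\to u_0$ in $L^2$ that vanish on the bodies, in such a way that no subsequence of corresponding weak solutions $u_j$ converges in $L^2(\Omega\times(0,T))$ to a weak solution of \eqref{NS} with datum $u_0$.
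\end{proposition}

\begin{proof}
Take a ball $B$ with $3\overline B\subset\Omega$, a unit vector $e$, and $u_0\in C_{0,\sigma}^\infty(\Omega)$ with $u_0=e$ on $3B$. We fix a large $j$ and omit it from the notation for the bodies. Order them so that the diameters $r_i$ decrease, and write $\kappa_i=\capa(S_i)$.

We place the bodies one at a time, by translating a fixed point of $S_i$ to a point $x_i\in B$. The first requirement is that $|x_i-x_l|>4r_l$ for all $l<i$. By \eqref{room} this excludes at most a quarter of $B$. The second requirement is that
\[
\sum_{l<i}\iint G(x-x')\de\mu_i(x)\de\mu_l(x')\le\frac{2\kappa_i\cc_j}{|B|} .
\]
As a function of $x_i$, the left-hand side has integral at most $\kappa_i\cc_j$, so this excludes at most half of $B$. Thus $x_i$ can be chosen. The balls $B(x_i,2r_i)$ are disjoint and lie in $3B$. The probability measure $\nu_j=\cc_j^{-1}\sum_i\mu_i$ satisfies
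\[
\norm{\nu_j}_{H^{-1}}^2\le\frac1{\cc_j}+\frac4{|B|}\le C_0,
\]
with $C_0$ independent of $j$.

Fix $v\in C_{0,\sigma}^\infty(B(0,2))$ with $v=e$ near $\overline B(0,1)$, and put
\[
u_{0,j}(x)=u_0(x)-\sum_iv\Big(\frac{x-x_i}{r_i}\Big).
\]
This field vanishes on the bodies, and it tends to $u_0$ in $L^2$ by \eqref{room}. Hence $E_j\to\frac12\norm{u_0}_2^2$ for any choice of the densities.

Give all the bodies the density $\varrho_j$. All norms on the affine maps on $S_i$ are equivalent, so by \eqref{energy} all points of the bodies move with speed at most $C_j\varrho_j^{-1/2}$. Here $C_j$ does not depend on $\varrho_j$ or on the solution. Let $\nu_j(t)$ be the image of $\nu_j$ under the motion. The energy of each $\mu_i$ is preserved. The mutual energies depend continuously on the positions, because the bodies are disjoint. We can therefore take $\varrho_j$ so large that on $[0,T]$ the speeds are at most $1/4$, the bodies stay in $3B$, and $\norm{\nu_j(t)}_{H^{-1}}^2\le2C_0$.

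After decreasing $T_0$ we have $T_0\le T$ and $U\cdot e\geq3/4$ on $3B\times[0,T_0]$. For a.e.\ $t<T_0$ it follows that
\begin{equation}\label{gap}
\frac12\le\int(U-u_j)\cdot e\de\nu_j(t)\le(2C_0)^{1/2}\norm{U(t)-u_j(t)}_{H^1} .
\end{equation}

Suppose that a subsequence converges in $L^2$ to a weak solution $u$ with datum $u_0$. By \eqref{energy} it also converges weakly in $L^2(0,T;H_0^1(\Omega))$. The volume of the bodies tends to zero by \eqref{room}, so \eqref{limitenergy} holds along a further subsequence. Thus $u$ is a Leray--Hopf solution, and $u=U$ on $[0,T_0]$. Comparing \eqref{limitenergy} with the energy equality for $U$, we get
\[
\limsup_{j\to\infty}\int_0^t\norm{\nabla u_j}_2^2\de s\le\int_0^t\norm{\nabla U}_2^2\de s\qquad\text{for a.e.\ }t<T_0 .
\]
Hence $u_j\to U$ strongly in $L^2(0,t;H^1)$, which contradicts \eqref{gap}.
\end{proof}

\begin{remark}
The bodies in this proof are heavy. For bounded densities the threshold can be different, and we do not determine it. In particular, the logarithmic number of bodies of bounded density allowed in \cite{FRZ} satisfies \eqref{criterion} in space, but need not satisfy it in the plane.
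\end{remark}

We conclude by combining the two directions. Call a sequence of families of bodies \emph{negligible} if the convergence asserted in Theorem \ref{thm:main} holds for each of its subsequences, for all initial positions and densities, and for all weak solutions with bounded initial energies.

\begin{theorem}
Let $\Omega$ be a smooth bounded domain in $\R^2$ or $\R^3$. A sequence of families of smooth bodies satisfying \eqref{room} is negligible if and only if
\[
\sum_{i=1}^{N_j}\capa(S_{j,i})\to0 .
\]
In particular, let each family consist of $N_j$ balls of radius $r_j$, with $N_jr_j^n\to0$.
\begin{itemize}
\item For $n=3$ the balls are negligible if and only if $N_jr_j\to0$.
\item For $n=2$ the balls are negligible if and only if $N_j/|\log r_j|\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}. If the total capacity does not tend to zero, we apply Proposition \ref{prop:sharp} to a subsequence. Weak solutions with the data constructed there exist by \cite{SST,Fe}.
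\end{proof}

\end{document}
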